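\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The second Robin eigenvalue of convex domains]{The ball maximizes the second Robin eigenvalue of high-dimensional convex domains for all negative boundary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in all sufficiently large dimensions, the ball uniquely maximizes the second Robin eigenvalue among convex domains of given volume, for every negative boundary parameter. The inequality of Freitas and Laugesen covers a bounded range of parameters, and without a geometric hypothesis it fails when the parameter is very negative. We also obtain a stability estimate for every negative parameter, with the sharp exponent $2$ for the Fraenkel asymmetry.
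\end{abstract}

\maketitle

\section{Introduction and main results}

For a bounded Lipschitz domain $\Omega\subset\R^n$ with outer unit normal $\nu$, and for $\alpha\in\R$, the Robin problem
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega
\]
has eigenvalues $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\cdots$. Throughout, $B$ is a ball with the volume of $\Omega$, and $R$ is its radius.

We begin with the first eigenvalue. For $\alpha>0$ it is minimized by $B$, as shown by Bossel \cite{Bo} and Daners \cite{Da}. For $\alpha<0$, Bareket \cite{Ba} conjectured that the disk is the maximizer. Freitas and Krej\v ci\v r\'ik \cite{FK} showed that spherical shells do better when $|\alpha|$ is large, and Dai, Sun and Zhang \cite{DSZ} recently located the transition in the plane. Among convex domains the ball is expected to be optimal for every $\alpha<0$; see \cite{AFK,Kr}. Gavitone, Krej\v ci\v r\'ik and Paoli \cite{GKP} proved this for small $|\alpha|$. If the perimeter is fixed instead of the volume, the ball is optimal for every $\alpha<0$ \cite{AFK,BFNT,Zh}.

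For the second eigenvalue, Bucur, Freitas and Kennedy \cite[Open Problem 4.41]{BFK} asked whether the ball is the maximizer on a range of negative parameters. Freitas and Laugesen answered this by extending the argument of Weinberger \cite{We}.

\medskip
\noindent{\bf Theorem A} \cite{FL}. {\it If $-\frac{n+1}{n}R^{-1}\le\alpha\le0$, then $\lambda_2(\Omega;\alpha)\le\lambda_2(B;\alpha)$, with equality only for balls.}
\medskip

Chen, Song and Zou added a remainder term involving the Fraenkel asymmetry $\mathcal A(\Omega)=\min_{y}|\Omega\triangle(B+y)|/|B|$. Their result extends the Neumann estimate of Brasco and Pratelli \cite{BP}.

\medskip
\noindent{\bf Theorem B} \cite{CSZ}. {\it If $-R^{-1}<\alpha<0$, then $\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge c(n,\alpha,R)\mathcal A(\Omega)^2$ with $c(n,\alpha,R)>0$, and the exponent $2$ is sharp.}
\medskip

Some restriction on $\alpha$ is necessary in these theorems, because the ball does not maximize $\lambda_2$ when $|\alpha|$ is large \cite{FL}. As for $\lambda_1$, the better competitors are shells. It is therefore natural to ask whether convexity removes the restriction. We know of no earlier result in this direction that covers all $\alpha<0$, in any dimension $n\ge2$. Our main result gives a positive answer in high dimensions.

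\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $\Omega\subset\R^n$ is a bounded convex domain, then
\[
\lambda_2(\Omega;\alpha)\le\lambda_2(B;\alpha)\qquad\text{for every }\alpha<0,
\]
with equality only if $\Omega$ is a ball.
\end{theorem}

We prove it in a quantitative form.

\begin{theorem}\label{stab}
Let $n\ge n_0$ and let $\Omega\subset\R^n$ be a bounded convex domain. For $\alpha\le-R^{-1}$ there is $c(n,\alpha,R)>0$ such that
\begin{equation}\label{per}
\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge c(n,\alpha,R)\big(\mathcal H^{n-1}(\partial\Omega)-\mathcal H^{n-1}(\partial B)\big).
\end{equation}
Consequently, for every $\alpha<0$ and with another positive constant,
\begin{equation}\label{asym}
\lambda_2(B;\alpha)-\lambda_2(\Omega;\alpha)\ge c(n,\alpha,R)\,\mathcal A(\Omega)^2.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
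For $n\ge n_0$ and every $\alpha<0$, the exponent $2$ in \eqref{asym} is sharp within the class of convex domains.
\end{theorem}

\begin{remark}
The constant $n_0$ does not depend on $\alpha$, and no symmetry or smoothness of $\Omega$ is assumed. The proof is effective, but we have not computed $n_0$, and the value it gives is large. We expect Theorem \ref{main} to hold for all $n\ge2$. Our argument does not reach the low dimensions.
\end{remark}

Let us describe the method. As in \cite{We,FL}, we use test functions $u(x)x_i/|x|$. The origin is dictated by orthogonality to the first eigenfunction, and may lie anywhere in $\Omega$. A radial $u$ is not adapted to the boundary layer that forms for large $|\alpha|$. A function of the distance to the boundary, as in \cite{BFNT,GKP}, sees only the average of the mean curvature, which is small for flat bodies. We shift the distance function in each normal direction so that $u^2$ is approximately an affine function of $\langle x,\nu\rangle$ on $\partial\Omega$. This brings in the volume through Minkowski's formula. That formula was used by Pankrashkin and Popoff \cite{PP} to study the limit $\alpha\to-\infty$ on a fixed domain.

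The shift creates an error measured by the oscillation of the normal, a quantity studied by Fusco and Julin \cite{FJ}. The error does not vanish even for a ball with a displaced origin. The main point of the proof is that the angular energy $(n-1)\int u^2/|x|^2$ decreases by enough to pay for this error, wherever the origin is. This rests on an inequality for convex bodies, Lemma \ref{wein}, which is related to the boundary-moment inequality of \cite{BFNTW}.

Section 2 contains preliminaries, and Section 3 the geometric inequalities. Theorems \ref{main} and \ref{stab} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Preliminaries on the ball and on convex bodies}

In Sections 2--4, $\Omega$ is convex and, by scaling, $B$ is the unit ball. We put
\[
m=n-1,\qquad \beta=-\alpha\ge1,\qquad \e=(n+\beta)^{-1},\qquad \Sigma=\partial\Omega,\qquad r=|x|.
\]
All volumes $|\cdot|$ and areas $\sigma(\cdot)$, including those in integrals, are divided by $\mathcal H^{n-1}(\partial B)$. We write $P(E)=\sigma(\partial E)$. Thus the ball $B_s=\{r<s\}$ has $|B_s|=s^n/n$ and $P(B_s)=s^m$. Set
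\[
X=P(\Omega),\qquad \delta=X-1\ge0 .
\]
The letters $c,C$ denote positive absolute constants. We assume throughout that $n$ exceeds a suitable absolute constant.

\subsection{The second eigenfunctions of the ball}
By \cite{FL}, $\lambda_2(B;-\beta)=-k^2$ with $k\ge0$, and the eigenspace is spanned by the functions $F(r)x_i$, where
\[
F''+\tfrac{n+1}{r}F'=k^2F,\qquad F(1)=1,\qquad F'(1)=\beta-1 .
\]
Let $q=F'/F$. The function $F$ is a multiple of the average of $e^{kr\theta_1}$ over $S^{n+1}$, so $q$ is nondecreasing. If $F=\sum c_jr^{2j}$, then $c_j\ge0$ and $F'/r=\sum\frac{k^2}{n+2+2j}c_jr^{2j}$, so $q/r$ is nonincreasing. Hence $(\beta-1)r\le q\le\beta-1$ on $[0,1]$ and $0\le q'(1)\le\beta-1$. The equation $q'+q^2+(n+1)q/r=k^2$ gives
\begin{equation}\label{a0}
a_0:=k^2+m-\beta^2=m\beta-1+q'(1)\in[m\beta-1,\,n\beta].
\end{equation}

For $t>-1$ let $s=1+\min\{t,0\}$, and write $F$ for $F(s)$. Define
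\[
f(t)=\begin{cases}sF,&-1<t\le0,\\ e^{\beta t},&t\ge0,\end{cases}
\qquad \rho(t)=f'^2+\Big(k^2+\frac m{s^2}\Big)f^2,
\]
and $f=\rho=0$ for $t\le-1$. Then $\int_{-1}^0\rho s^m\,dt=\beta$. The bounds on $q$ give $s^2\beta F\le f'\le\beta F$ on $(-1,0)$, and
\begin{align}
&e^{2\beta t}\le F^2\le Ce^{\beta t},\qquad mF^2\le\rho\le C\beta\e^{-1}e^{\beta t}&&(-1<t<0),\label{rho1}\\
&\rho\ge s^4(2\beta^2+a_0)e^{2\beta t}&&(t>-1).\label{rho2}
\end{align}

\subsection{Reduction to a scalar problem}
For a given choice of origin, put
\[
T[u]=\int_\Omega\Big(|\nabla u|^2+\Big(k^2+\frac m{r^2}\Big)u^2\Big)-\beta\int_\Sigma u^2 .
\]

\begin{lemma}\label{center}
There is a choice of origin in $\Omega$ such that $\lambda_2(\Omega;-\beta)+k^2\le T[u]/\int_\Omega u^2$ for all nonzero $u\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
For $z\in\overline\Omega$, let $u_z\ge0$ be the $L^2$-normalized minimizer of $T$ with origin $z$. It exists by Hardy's inequality and compactness of the trace. It is unique because $\Omega\setminus\{z\}$ is connected. The minimum is upper semicontinuous in $z$, as one sees by testing with bounded functions. If $z_j\to z$, Fatou's lemma then shows that every weak $H^1$ limit of $u_{z_j}$ equals $u_z$. So $z\mapsto u_z$ is continuous in $L^2$.

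Let $u_1>0$ be the first Robin eigenfunction. The continuous vector field
\[
z\mapsto\int_\Omega u_zu_1\frac{x-z}{|x-z|}\,dx
\]
points strictly inward on $\Sigma$, so it has a zero in $\Omega$. Take this zero as the origin. The functions $u_0x_i/r$ are then admissible for $\lambda_2$. We sum the $n$ resulting inequalities and use $\sum_i|\nabla(x_i/r)|^2=m/r^2$.
\end{proof}

From now on we fix this origin. We use nothing about it except that it lies in $\Omega$.

\subsection{Mixed volumes}
We refer to \cite{Sch} for the facts in this subsection. Let $h>0$ be the support function of $\Omega$, and $b$ its diameter. Let $V_j$ be the mixed volume of $j$ copies of $\Omega$ and $n-j$ copies of $B$, divided by $|B|$. Thus $V_0=V_n=1$ and $V_m=X$. Let $\E$ denote the mean over $S^{n-1}$ with respect to the area measure $S_{n-2}(\Omega,\cdot)$, and put
\[
\ell=\E h=V_m/V_{m-1}.
\]
By the Aleksandrov--Fenchel inequalities the ratios $V_j/V_{j-1}$ are nonincreasing. Moreover $V_1$ is the uniform mean of $h$, so $V_1\ge cb/\sqrt n$. Therefore
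\begin{equation}\label{ell}
\ell^m\le X,\qquad b\le C\sqrt n\,X\ell^{1-m}.
\end{equation}
For a convex body $E$ with support function $h_E$, the inequality
$V(E,\Omega[m-1],B)^m\ge V(E[m],B)V(\Omega[m],B)^{m-1}$ reads
\begin{equation}\label{AF}
P(E)\le X\,(\E h_E/\ell)^m .
\end{equation}
Finally, let $M(E)$ be the derivative of $P(E+tB)$ at $t=0^+$. It is continuous in $E$, and $P(E+tB)\ge P(E)+tM(E)$. For smooth $E$ it equals $\int_{\partial E}H$, where $H$ is the sum of the principal curvatures.

\section{Inequalities for convex bodies with an arbitrary origin}

In this section $E$ is a compact convex set with interior points, or the empty set. It need not contain the origin. On $\partial E$ we write $\vartheta=\langle x,\nu\rangle/r$ and $x^T=x-\langle x,\nu\rangle\nu$. For $s>0$ define
\begin{align*}
\cI(E)&=m\int_E\frac1r=\int_{\partial E}\vartheta,& W_s(E)&=\frac ms\int_{E\triangle B_s}\Big|1-\frac sr\Big|,\\
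\cT(E)&=P(E)-\cI(E)=\int_{\partial E}(1-\vartheta),& \cT_s(E)&=\int_{\partial E}\Big(1-\frac sr\Big)_+(1-\vartheta),
\end{align*}
and
\[
\cG_s(E)=\frac ms\int_{E\triangle B_s}\Big|1-\frac{s^2}{r^2}\Big|+\cT_s(E)\ \ge\ W_s(E).
\]
Directly from the definitions,
\begin{equation}\label{IW}
s^m-\cI(E)=W_s(E)+\frac ms\big(|B_s|-|E|\big).
\end{equation}
In particular, $\cT(\Omega)=\delta+W_1(\Omega)$. This is the identity underlying \cite{FJ}.

\begin{lemma}\label{inside}
For every $y>0$,
\[
\sigma(\partial E\cap B_y)\le\sigma(\partial B_y\setminus E)-\frac m{18y}|B_y\setminus E| .
\]
\end{lemma}

\begin{proof}
The normal ray from $x\in\partial E\cap B_y$ meets $\partial B_y$ at a point $x'$ with $\langle x',\nu\rangle=(y^2-|x^T|^2)^{1/2}$. The nearest-point projection onto $E$ is $1$-Lipschitz and constant along such rays. Its Jacobian on $\partial B_y$ at $x'$ is therefore at most $\langle x',\nu\rangle/y$. The area formula gives
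\begin{equation}\label{proj}
\int_{\partial E\cap B_y}\big(1-|x^T|^2/y^2\big)^{-1/2}\le\sigma(\partial B_y\setminus E).
\end{equation}

Now scale so that $y=1$. We may assume that $E$ meets $B$. Put $K=E\cap\overline B$, $v=|B\setminus E|$ and
\[
d=\sigma(\partial B\setminus E)-\sigma(\partial E\cap B)=1-P(K).
\]
If the origin is not interior to $K$, then $K$ lies in a half-ball. In that case $d\ge1/4\ge mv/4$.

Otherwise $\vartheta\ge0$, and so $1-\vartheta\le|x^T|^2/r^2$. Also $\sigma(\partial B_y\setminus E)/y^m$ is nondecreasing in $y$, whence $\sigma(\partial B_{1/2}\setminus E)\le mv/2$. Using \eqref{proj} with $y=1$ and $y=1/2$, we get
\[
\cT(K)\le4\int_{\partial E\cap B}|x^T|^2+\sigma(\partial E\cap B_{1/2})\le8d+\frac{mv}2 .
\]
On the other hand, $d=1-\cI(K)-\cT(K)\ge mv-\cT(K)$. Hence $9d\ge mv/2$.
\end{proof}

The next lemma controls the angular energy on a level set. Let
\[
\psi(y)=\max\{y^{-2}-1,\,-1/4\},\qquad N_s(E)=\int_{\partial E}\psi(r/s).
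\]

\begin{lemma}\label{wein}
For every $s>0$,
\begin{equation}\label{Wa}
N_s(E)\le\frac2m\big(s^m-\cI(E)\big)-c\,\cT_s(E).
\end{equation}
If $s\ge1/2$ and $|E|\le|B|$, then also
\begin{equation}\label{Wb}
N_s(E)\le\frac2s\big(|B_s|-|E|\big)-c\,\cG_s(E).
\end{equation}
\end{lemma}

\begin{proof}
First let $s=1$. By Lemma \ref{inside},
\begin{align*}
\int_{\partial E\cap B}\psi=\int_0^1\frac2{y^3}\,\sigma(\partial E\cap B_y)\,dy
&\le\int_{B\setminus E}\Big(\frac2{r^3}-\frac m{27}\Big(\frac1{r^3}-1\Big)\Big)\\
&\le\int_{B\setminus E}\Big(\frac2r-cm\Big(\frac1{r^2}-1\Big)\Big).
\end{align*}
Put $Z=(-\psi)_+$. For $r>1$ we have $Z\ge\frac14(1-r^{-2})$ and $Z'\ge(2-8Z)/r$. The divergence theorem for the field $Z(r)x/r$ gives
\[
\int_{\partial E}Z=\int_{E\setminus B}\Big(Z'+\frac{mZ}r\Big)+\int_{\partial E}Z(1-\vartheta)
\ge\int_{E\setminus B}\Big(\frac2r+cm\frac{1-r^{-2}}r\Big)+\frac14\cT_1(E).
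\]
Subtracting and rescaling, we obtain $N_s\le\frac2m(s^m-\cI)-c\,\cG'$, where
\[
\cG'=\frac ms\int_{B_s\setminus E}\Big(\frac{s^2}{r^2}-1\Big)+\int_{E\setminus B_s}\frac mr\Big(1-\frac{s^2}{r^2}\Big)+\cT_s(E).
\]
This proves \eqref{Wa}.

Now let $s\ge1/2$ and $|E|\le|B|$. Put $E'=E\setminus B_{3s}$, so that $\cG_s\le3\cG'+2m|E'|$. Since $\operatorname{div}(x/r)\ge0$, we have $P(E')\le2\sigma(\partial E\setminus B_{3s})$. Since $|E'|\le|B|$, the isoperimetric inequality gives $n|E'|\le P(E')$. Let $\zeta(r)$ vanish for $r\le2s$, equal $1$ for $r\ge3s$, and be affine in between. Then
\[
\sigma(\partial E\setminus B_{3s})\le\int_{\partial E}\zeta(1-\vartheta)+\int_E\Big(\zeta'+\frac{m\zeta}r\Big)\le C\cG'.
\]
Thus $\cG_s\le C\cG'$. Now \eqref{Wb} follows from \eqref{IW}, because $\frac2mW_s\le\frac2m\cG_s$ can be absorbed.
\end{proof}

\begin{lemma}\label{curv}
If $0\notin\partial E$, then
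\[
M(E)-m\int_{\partial E}\frac1r\ \ge\ \frac m4\int_{\partial E}\frac{1-\vartheta}r .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $E$ is smooth. The tangential divergence of $x^T$ is $m-Hr\vartheta$, so
\[
\int_{\partial E}\Psi\,(Hr\vartheta-m)=\int_{\partial E}\langle x^T,\nabla\Psi\rangle
\]
for every smooth $\Psi$. Take $\Psi=(4-\vartheta)/(3r)$. We have $\langle x^T,\nabla r\rangle=r(1-\vartheta^2)$. By convexity, the second fundamental form satisfies $\mathrm{II}\le H$, and so
\[
\langle x^T,\nabla\vartheta\rangle=\frac{\mathrm{II}(x^T,x^T)}r-\vartheta(1-\vartheta^2)\le(Hr-\vartheta)(1-\vartheta^2).
\]
Hence $\langle x^T,\nabla\Psi\rangle\ge-\frac13H(1-\vartheta^2)-4(1-\vartheta)/r$. It follows that
\[
\int_{\partial E}H\Big(1-\frac23(1-\vartheta)^2\Big)\ge\int_{\partial E}\frac1r\Big(m+\Big(\frac m3-4\Big)(1-\vartheta)\Big).
\]
The left side is at most $M(E)$, and $m/3-4\ge m/4$ for $m\ge48$.
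\end{proof}

\begin{lemma}\label{small}
We have
\begin{align}
\int_{\partial E}\Big(1-\frac sr\Big)&\le\cG_s(E)+\frac1s\big(|E|-|B_s|\big),\label{first}\\
\int_\Sigma\Big(1-\frac1r\Big)^2&\le C\,\cT(\Omega).\label{second}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{first} take $s=1$. The left side is at most $\cT_1(E)+\int_{\partial E}(1-1/r)\vartheta$, and
\[
\int_{\partial E}\Big(1-\frac1r\Big)\vartheta=\int_E\Big[1+\Big(1-\frac1r\Big)\Big(\frac{m-1}r-1\Big)\Big].
\]
This integral vanishes for $E=B$. The product in the bracket is bounded in absolute value by $m|1-r^{-2}|$. This proves \eqref{first}.

For \eqref{second}, the divergence theorem bounds the part of the integral where $r>1$ by
\[
\cT(\Omega)+(m+2)\int_{\Omega\setminus B}(1-1/r)\le C\cT(\Omega).
\]
By Lemma \ref{inside}, the part where $r<1$ is at most $2\int_{B\setminus\Omega}r^{-2}(1/r-1)$. The function $\sigma(\partial B_y\setminus\Omega)/y^m$ is nondecreasing. The function $y^{-2}$ is decreasing, and its mean for the measure $(1/y-1)y^m\,dy$ on $(0,1)$ is at most $2$. By Chebyshev's integral inequality, this part is at most $4W_1(\Omega)/m$.
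\end{proof}

\section{Stability for the second Robin eigenvalue}

By Lemma \ref{center}, it is enough to prove the following statement.

\begin{proposition}\label{key}
Let $n\ge n_0$ and $\beta\ge1$. There are constants $c',C'>0$, depending only on $n$ and $\beta$, and a nonzero Lipschitz function $u$ on $\Omega$, such that $0\le u\le C'$ and $T[u]\le-c'\delta$.
\end{proposition}

\subsection{The test functions}
Let $\Gamma:[0,\infty)\to\R$ be either zero, or smooth with $0<\Gamma'\le1$. Put $\gamma=\Gamma\circ h$ and
\[
\varphi(x)=\max_{\theta\in S^{n-1}}\big(\langle x,\theta\rangle-h(\theta)+\gamma(\theta)\big).
\]
This function is convex, and $|\nabla\varphi|=1$ almost everywhere. For $\Gamma=0$ it is the signed distance to $\Sigma$. Define
\[
L_t=\{\varphi\le t\},\qquad E_t=L_t\cap\overline\Omega,\qquad \Sigma_t=L_t\cap\Sigma,\qquad S(t)=\sigma(\partial L_t\cap\Omega).
\]
For almost every $t$, the boundary of $E_t$ is the disjoint union of $\partial L_t\cap\Omega$ and $\Sigma_t$. By the coarea formula, $\int_\Omega\rho(\varphi)=\int\rho S\,dt$.

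Introduce the concave function and the average
\[
\Pi(v)=X\big[1-(1-v/\ell)_+^m\big]\quad(v\ge0),\qquad \bar\gamma(t)=\E(\gamma-t)_+ .
\]
The support function of $E_t$ is at most $h-(\gamma-t)_+$. Hence \eqref{AF} gives $X-P(E_t)\ge\Pi(\bar\gamma(t))$. Since $S(t)=\sigma(\Sigma\setminus\Sigma_t)-(X-P(E_t))$, we get, for any $\rho_*\ge0$ integrable on left half-lines,
\begin{equation}\label{master}
\int\rho_*S\,dt\le\int_\Sigma\Big(\int_{-\infty}^{\varphi}\rho_*\,dt\Big)-\int\rho_*(t)\,\Pi(\bar\gamma(t))\,dt .
\end{equation}

On $\Sigma$ we write $h$ for $h(\nu)=r\vartheta$. Thus $\int_\Sigma h=n|\Omega|=1$. The next lemma is our form of Minkowski's formula.

\begin{lemma}\label{mink}
We have $\varphi\le\Gamma(r)$ on $\overline\Omega$, and $\varphi\ge\Gamma(h)$ on $\Sigma$. If $\Gamma\ne0$, then $\eta=\Gamma^{-1}(\varphi)$ satisfies
\[
\int_\Sigma\eta\le1+\int_\Sigma\Big[m\big(\Gamma(r)-\Gamma(h)\big)+2\Gamma'(r)(r-h)\Big].
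\]
\end{lemma}

\begin{proof}
The lower bound follows by taking $\theta=\nu$. Now let $\theta$ be a maximizing direction at $x\in\overline\Omega$. Then $\langle x,\theta\rangle\le\min\{r,h(\theta)\}$. Both $\Gamma(y)$ and $y-\Gamma(y)$ are nondecreasing, so $\varphi(x)\le\Gamma(r)$.

On $\Sigma$ we also have $\varphi\le\Gamma(h(\theta))$, that is, $\eta\le h(\theta)$. Therefore
\[
\langle x,\theta\rangle=\Gamma(\eta)+h(\theta)-\Gamma(h(\theta))\ge\eta .
\]
At almost every point of $\Sigma$, the tangential gradient of $\varphi$ is the tangential part of $\theta$. Hence
\[
\langle x^T,\nabla_\Sigma\varphi\rangle=\langle x,\theta\rangle-h\langle\nu,\theta\rangle\ge\eta-h .
\]

Let $\Psi=\Gamma(r)-\varphi\ge0$. For $t>0$, the image of $\Sigma$ under $x\mapsto(1+t\Psi)x$ encloses the convex set $\Omega$, so its area is at least $X$. Differentiating at $t=0$ gives
\[
0\le\int_\Sigma\big(m\Psi+\langle x^T,\nabla_\Sigma\Psi\rangle\big)\le\int_\Sigma\Big(m\Psi+\Gamma'(r)\frac{|x^T|^2}r-(\eta-h)\Big).
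\]
It remains to use $\Psi\le\Gamma(r)-\Gamma(h)$ and $|x^T|^2/r\le2(r-h)$.
\end{proof}

\subsection{The angular energy}
In this subsection $u=f(\varphi)$, and we assume
\begin{equation}\label{hyp}
\Gamma(1)=0,\qquad \Gamma(0)>-\frac1{2n}.
\end{equation}
For $t\le-1/(2n)$ we then have $E_t=L_t$ and $\Sigma_t=\emptyset$. For $-1<t<0$ we abbreviate $\cG(t)=\cG_s(E_t)$, where $s=1+t$ as before.

\begin{lemma}\label{angular}
There is a function $\xi$, depending only on $n$ and $\beta$, with the following properties. It vanishes for $t\le-1$, is constant for $t\ge0$, and satisfies $|\xi|\le CF^2$. On $(-\frac1{2n},0]$ it satisfies $\xi\ge0$ and $0\le\xi'\le Cm$. With $\rho_*=\rho+\xi$,
\[
T[u]\le\int\rho_*S\,dt-\beta\int_\Sigma u^2-\int_{-1}^0\xi s^m\,dt+\cR-cm\int_{-\e}^0\cG\,dt,
\]
where
\[
\cR=\frac m4\int_{\Sigma\cap\{r\ge1\}}\varphi_-+3m\int_\Sigma\varphi_-^2 .
\]
\end{lemma}

\begin{proof}
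We have
\[
T[u]=\int\rho S\,dt-\beta\int_\Sigma u^2+\mathcal N,\qquad \mathcal N=m\int_\Omega u^2\big(r^{-2}-s(\varphi)^{-2}\big).
\]
Where $\varphi>0$ we have $r>1$, by Lemma \ref{mink}. This region therefore contributes nonpositively to $\mathcal N$. On $\Sigma_t$ we have $-\psi(r/s)\le1/4$. If also $r<1$, then $-\psi(r/s)\le3|t|\le3\varphi_-$. Since $F\le1$, the coarea formula gives
\[
\mathcal N\le m\int_{-1}^0F^2N_s(E_t)\,dt+\cR .
\]

For $t\ge-1/n$ we use \eqref{Wb}:
\[
mF^2N_s(E_t)\le\frac{2m}sF^2\big(|B_s|-|E_t|\big)-cmF^2\cG(t).
\]
For $t<-1/n$ we use \eqref{Wa}, together with
\[
s^m-\cI(E_t)=s^m-S(t)+\cT(E_t),\qquad \cT(E_t)\le2\int_{\partial E_t}\frac{1-\vartheta}r+2\cT_s(E_t).
\]
The last term is absorbed, and we obtain
\[
mF^2N_s(E_t)\le2F^2(s^m-S)+4F^2\int_{\partial E_t}\frac{1-\vartheta}r .
\]

Let $J=[-\frac1n,-\frac1{2n}]$ and $t_1\in J$. Since $L_t+yB\subset L_{t+y}$, we have $P(L_{t_1})\ge\int_{-\infty}^{t_1}M(L_t)\,dt$. Also $\cI(L_{t_1})=m\int_{-\infty}^{t_1}\int_{\partial L_t}r^{-1}\,dt$. Lemma \ref{curv} therefore yields
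\[
\int_{-\infty}^{t_1}\int_{\partial E_t}\frac{1-\vartheta}r\,dt\le\frac4m\,\cT(E_{t_1}).
\]
We use that $F$ is nondecreasing, and average over $t_1\in J$. With $C_0=32n/m$, this gives
\[
4\int_{-1}^{-1/n}F^2\int_{\partial E_t}\frac{1-\vartheta}r\,dt\le C_0\int_JF^2\,\cT(E_t)\,dt .
\]
By \eqref{IW}, for $t\in J$,
\[
\cT(E_t)\le S-s^m+\frac ms\big(|B_s|-|E_t|\big)+\cG(t).
\]
The term $C_0F^2\cG$ is absorbed by $-cmF^2\cG$.

Finally, $|B_s|-|E_t|=\int_t^\infty(S-S_0)$, where $S_0=s^m\mathbf 1_{(-1,0)}$. Altogether
\[
\mathcal N\le\int\xi\,(S-S_0)\,dt+\cR-cm\int_{-1/n}^0F^2\cG\,dt,
\]
where
\[
\xi(t)=F^2\big(C_0\mathbf 1_J-2\cdot\mathbf 1_{(-1,-1/n)}\big)+\int_{-\infty}^t\frac ms F^2\big(2\cdot\mathbf 1_{[-1/n,0]}+C_0\mathbf 1_J\big)\,dt' .
\]
This $\xi$ has the stated properties, and $F^2\ge e^{-2}$ on $[-\e,0]$.
\end{proof}

By \eqref{rho1}, $\rho/2\le\rho_*\le2\rho$ and $\int_{-1}^0|\xi|s^m\,dt\le C\e$. Put
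\[
A(t)=\int_{-\infty}^t\rho_*-\beta f(t)^2,\qquad D(\ell)=\int_{-1}^0\rho_*\big[(1+t/\ell)_+^m-s^m\big]\,dt .
\]
Since $\int_{-1}^0\rho s^m\,dt=\beta$, we have
\[
XA(0)-\int\rho_*\Pi(t_-)\,dt=XD(\ell)+X\int_{-1}^0\xi s^m\,dt.
\]
Lemma \ref{angular} and \eqref{master} now give our basic estimate:
\begin{equation}\label{basic}
T[u]\le XD(\ell)+C\e\delta+J_1-J_2+\cR-cm\int_{-\e}^0\cG\,dt,
\end{equation}
where
\[
J_1=\int_\Sigma\big(A(\varphi)-A(0)\big),\qquad J_2=\int\rho_*\big[\Pi(\bar\gamma(t))-\Pi(t_-)\big]\,dt .
\]
Moreover,
\begin{equation}\label{D}
D(\ell)\le-cm\beta\e(1-\ell)\quad(\ell\le1),\qquad D(\ell)\le Cm\beta\e(\ell-1)\quad(1\le\ell\le2).
\end{equation}
For the first bound, keep only $t\in[-\e,0]$. There $\rho_*\ge c\beta/\e$ by \eqref{rho2}, and the bracket in $D$ is at most $-cm|t|(1-\ell)$. For the second, the bracket is at most $(\ell-1)m|t|e^{-(m-1)|t|/2}$, and we use \eqref{rho1}.

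\subsection{Two simple cases}
\emph{Case 1: $X\ge3+\beta/n$.} Take $u=1$. We have $\int_\Omega r^{-2}\le\int_Br^{-2}=1/(n-2)$. By \eqref{a0},
\[
T[1]\le\frac{\beta^2}n+2\beta-\beta X\le-\frac{\beta X}{3+\beta/n}.
\]

\emph{Case 2: $\ell\le1-K_1/n$}, where $K_1$ is a large absolute constant. Take $\Gamma=0$ and $u=f(\varphi)\le1$. Then $J_1=J_2=\cR=0$. By \eqref{basic} and \eqref{D},
\[
T[u]\le X\e\,(-cK_1\beta+C)\le-X\e
\]
once $K_1$ is large enough.

We fix such a $K_1$. In the remaining cases $\ell>1-K_1/n$, and \eqref{ell} gives
\begin{equation}\label{diam}
b\le C\sqrt n\,X .
\end{equation}

\subsection{The main case}
\emph{Case 3: $X\le4$ and $\ell>1-K_1/n$.} Here $\ell\le1+\delta/m\le1+3/m$ by \eqref{ell}. We take $u=f(\varphi)$ with
\[
\Gamma(y)=\frac1\Lambda\log\big(1+\Lambda w(y-1)\big),\qquad \Lambda=2\beta+K_2,\qquad w=\frac{K\e}m .
\]
The absolute constants $K_2$ and $K$ are chosen below. The symbols $O(\cdot)$ and $o(1)$ refer to $n\to\infty$. They are uniform in $\beta$ and $\Omega$, but may depend on $K_2$ and $K$. The constants $c$ and $C$ do not depend on these two.

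Since $\Lambda w=O(1/n)$, we have $\Gamma'\le w_0:=\Gamma'(0)=(1+o(1))w$. In particular \eqref{hyp} holds. By \eqref{diam},
\[
|\gamma|\le\tau:=w_0b=O(\e/\sqrt n).
\]
Also $\varphi\le\tau$ in $\Omega$, so $u\le e^{\beta\tau}\le2$. We write $\cT=\cT(\Omega)$ and
\[
\kappa=A'(0)\,w=(a_0+\xi(0))\,w=(1+o(1))K\beta\e .
\]

\emph{Step 1: the term $J_1$.} We have
\[
A'=(f'-\beta f)^2+\Big(k^2+\frac m{s^2}-\beta^2\Big)f^2+\xi .
\]
For $t\ge0$ this equals $a_0e^{2\beta t}+\xi(0)$, which is at most $A'(0)e^{\Lambda t}$. For $-w_0\le t\le0$ we have $f^2\ge e^{(2\beta+3)t}$ and $\xi(t)\ge\xi(0)-Cm|t|$. Therefore
\[
A'(t)\ge A'(0)e^{(2\beta+3)t}-Cm|t|\ge A'(0)e^{\Lambda t}
\]
if $K_2$ is large enough, because $A'(0)\ge m-1$. We fix such a $K_2$.

Integrating gives $A(\Gamma(y))-A(0)\le\kappa(y-1)$ for all $y\ge0$. Since $r-h\le b(1-\vartheta)$, Lemma \ref{mink} yields
\begin{equation}\label{J1}
J_1\le\kappa\Big(\int_\Sigma\eta-X\Big)\le-\kappa\delta+\kappa(n+1)\tau\,\cT .
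\end{equation}

\emph{Step 2: the term $J_2$.} Write $\bar\gamma(t)-t_-=\mathbf 1_{\{t<0\}}\E\gamma+p(t)$. Here $p(t)=\E(t-\gamma)_+$ for $t<0$, and $p(t)=\E(\gamma-t)_+$ for $t>0$. The function $p$ is nonnegative and supported in $[-\tau,\tau]$. By concavity of $\Pi$,
\[
J_2\ge\Phi\,\E\gamma+\int\rho_*\Pi'(\bar\gamma)\,p\,dt,\qquad \Phi=\int_{-1}^0\rho_*\Pi'(\bar\gamma)\,dt .
\]
For $-1<t<0$ we have $1-\bar\gamma/\ell\le s+\tau+3|t|/m$. The mean value theorem then gives
\[
(1-\bar\gamma/\ell)_+^{m-1}\le s^m+C(m\tau+|t|)e^{-m|t|/2}.
\]
Together with \eqref{rho1}, this shows that
\[
\Phi\le\frac{Xm}\ell\,\beta\,\big(1+O(\sqrt n\,\e)\big).
\]
For $|t|\le\tau$ we have $\bar\gamma\le2\tau$ and $\xi\ge0$. Hence \eqref{rho2} and \eqref{a0} give
\[
\rho_*\Pi'(\bar\gamma)\ge\frac{Xm}\ell\,\beta\,(2\beta+m-1)\,e^{\Lambda t}\,\big(1-O(\sqrt n\,\e)\big).
\]
Now $(2\beta+m-1)/\Lambda\ge1+cn\e$. So for large $n$ we have $\rho_*\Pi'(\bar\gamma)\ge\Phi\Lambda e^{\Lambda t}$ on $[-\tau,\tau]$. Furthermore,
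\[
\int\Lambda e^{\Lambda t}p\,dt=\E\Big[\frac{e^{\Lambda\gamma}-1}\Lambda-\gamma\Big]=w(\ell-1)-\E\gamma .
\]
We conclude that
\begin{equation}\label{J2}
J_2\ge\Phi\,w(\ell-1)\ge-C\kappa(1-\ell)_+ .
\end{equation}

\emph{Step 3: the terms $\cR$ and $\cT$.} By Lemma \ref{mink}, on $\Sigma$ we have
\begin{equation}\label{phi}
\varphi_+\le w_0(r-1)_+,\qquad \varphi_-\le w_0(1-h)_+\le w_0\big[(1-r)_++\min\{r,1\}(1-\vartheta)\big].
\end{equation}
With \eqref{second}, this gives
\begin{equation}\label{R}
\cR\le\Big(\frac14+o(1)\Big)mw\,\cT .
\end{equation}

We next compare $\cT$ with the last term of \eqref{basic}. For $-1<t\le0$ put
\[
W(t)=W_s(E_t)=m\int_{E_t}\Big(\frac1s-\frac1r\Big)-m\int_{B_s}\Big(\frac1s-\frac1r\Big).
\]
By the coarea formula and \eqref{first}, for almost every $t$,
\[
W'(t)=\frac ms\int_{\partial L_t\cap\Omega}\Big(1-\frac sr\Big)-\frac m{s^2}\big(|E_t|-|B_s|\big)\le\frac ms\,\cG(t)+m\int_{\Sigma_t}\Big(\frac1r-1\Big)_+ .
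\]
For $t>0$ the set $L_t$ contains the origin. The nearest-point projection onto $L_t$ therefore increases neither area nor $r$. The image of $\Sigma\setminus\Sigma_t$ under this projection contains $\partial L_t\cap\Omega$. Hence
\[
W_1(\Omega)-W(0)=m\int_{\Omega\cap\{\varphi>0\}}\Big(1-\frac1r\Big)\le m\int_\Sigma\varphi_+\Big(1-\frac1r\Big)_+ .
\]
Integrate $W'$ from $t$ to $0$, and average over $t\in[-\e,0]$. Since $W\le\cG$ and $m\le1/\e$, we get
\[
W_1(\Omega)\le\frac C\e\int_{-\e}^0\cG\,dt+m\int_\Sigma\Big[\varphi_-\Big(\frac1r-1\Big)_++\varphi_+\Big(1-\frac1r\Big)_+\Big].
\]
By \eqref{phi} and \eqref{second}, the last term is at most $Cm\tau\cT=o(1)\cT$. Since $\cT=\delta+W_1(\Omega)$, we obtain
\begin{equation}\label{transfer}
\cT\le(1+o(1))\,\delta+\frac C\e\int_{-\e}^0\cG\,dt .
\end{equation}

\emph{Step 4: summation.} By \eqref{D}, \eqref{J2} and $m(\ell-1)\le\delta$, for large $n$,
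\[
XD(\ell)-J_2+C\e\delta\le C\beta\e\delta .
\]
We now fix $K$ so large that the right side is at most $\kappa\delta/4$. By \eqref{basic}, \eqref{J1} and \eqref{R},
\[
T[u]\le-\frac34\kappa\delta+\e_1\cT-cm\int_{-\e}^0\cG\,dt,\qquad \e_1=\Big(\frac14+o(1)\Big)mw+\kappa(n+1)\tau .
\]
We have $mw=K\e\le(1+o(1))\kappa$ and $\kappa=O(1)$. Also $(n+1)\tau=O(\sqrt n\,\e)=o(1)$. Hence both $\e_1\le\kappa/3$ and $\e_1=O(\sqrt n\,\e)$. Inserting \eqref{transfer} gives, for large $n$,
\[
T[u]\le-\frac13\kappa\delta+\big(O(\sqrt n)-cm\big)\int_{-\e}^0\cG\,dt\le-\frac13\kappa\delta .
\]

\subsection{Domains with large perimeter}
\emph{Case 4: $4<X<3+\beta/n$ and $\ell>1-K_1/n$.} Here $\beta\ge nX/4\ge n$. We take
\[
u=e^{\beta\varphi},\qquad \Gamma(y)=\frac1{2\beta}\log(h_0+y),\qquad h_0=\frac14\max\Big\{1,\frac m{\log X}\Big\}.
\]
Then $u^2=h_0+\eta$ on $\Sigma$. In $\Omega$ we have $u^2\le h_0+b$, which is bounded in terms of $n$ and $\beta$. By \eqref{diam}, $b/h_0\le CX\log X/\sqrt n$. Lemma \ref{mink} and the inequality $\log(1+y)\le\sqrt y$ give
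\begin{equation}\label{eta}
\int_\Sigma\eta\le1+X\Big(\frac2X\log\Big(1+\frac b{h_0}\Big)+\frac1\beta\Big)\le1+Cn^{-1/4}X .
\end{equation}

We bound $m/r^2$ by $m+mr^{-2}\mathbf 1_{\{r<1\}}$. Lemma \ref{inside} shows that $\int_{\partial L_t\cap B}r^{-2}\le m/(m-2)$, and $\varphi\le\Gamma(1)$ on $\Omega\cap B$. Therefore
\[
m\int_{\Omega\cap B}\frac{u^2}{r^2}\le\frac{m^2}{m-2}\cdot\frac{h_0+1}{2\beta}\le\frac m4 .
\]
We apply \eqref{master} with $\rho_*=(2\beta^2+a_0)e^{2\beta t}$. By concavity,
\[
\Pi(\bar\gamma(t))\ge X\,\E\big[1-e^{-m(\gamma-t)_+/\ell}\big].
\]
Since $\E e^{2\beta\gamma}=h_0+\ell$, we obtain
\[
T[u]\le\frac{a_0}{2\beta}\Big(h_0X+\int_\Sigma\eta\Big)-X(h_0+\ell)\,\frac{2\beta^2+a_0}{2\beta}\cdot\frac m{2\beta\ell+m}+\frac m4 .
\]
With $\ell'=\max\{\ell,1\}$, \eqref{a0} turns this into
\[
\frac2mT[u]\le\Big(1+\frac1m\Big)\Big(h_0X+\int_\Sigma\eta\Big)-(1-\beta^{-2})X\,\frac{h_0+\ell}{\ell'}+\frac12 .
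\]
By \eqref{ell}, $1-1/\ell'\le\min\{1,m^{-1}\log X\}$, so $h_0(1-1/\ell')\le1/4$. Also $h_0/m\le0.19$ and $\ell/\ell'\ge1-K_1/n$. Using \eqref{eta} and $X>4$, we conclude that, for large $n$,
\[
\frac2mT[u]\le\big(0.25+0.19-1+o(1)\big)X+\frac32\le-\frac X{10}.
\]

\subsection{Conclusion}
The four cases cover all bounded convex domains. Each of them required only that $n$ exceed an absolute constant. This proves Proposition \ref{key}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{stab}]
Let $R=1$ and $\alpha\le-1$. Lemma \ref{center} and Proposition \ref{key} give
\[
\lambda_2(\Omega;\alpha)+k^2\le-\frac{c'\delta}{C'^2|B|},
\]
which is \eqref{per}. The general case follows from $\lambda_2(\Omega;\alpha)=R^{-2}\lambda_2(R^{-1}\Omega;R\alpha)$. The quantitative isoperimetric inequality \cite{FMP} states that $\delta\ge c(n)\mathcal A(\Omega)^2$. This gives \eqref{asym} for $\alpha\le-R^{-1}$, and Theorem B gives it for the remaining $\alpha<0$. Theorem \ref{main} follows from \eqref{per} and Theorem A.
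\end{proof}

\section{Sharpness of the exponent}

As in \cite{BP,CSZ}, we use nearly spherical domains. We choose them with enough symmetry to prevent the multiple eigenvalue from splitting.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $R=1$ and $Y(\theta)=\sum_i\theta_i^4$. Put
\[
\Omega_t=\big\{y\theta:\ \theta\in S^{n-1},\ 0\le y<c_t(1+tY(\theta))\big\},
\]
where $c_t$ is chosen so that $|\Omega_t|=|B|$. For small $|t|$ this domain is convex. It is invariant under the group of signed permutations of the coordinates.

Let $\chi$ be a smooth function that vanishes near $0$ and equals $1$ near $1$. Pull the Robin problem back to $B$ by the equivariant map
\[
x\mapsto c_t\big(1+t\chi(|x|)Y(x/|x|)\big)x .
\]
The resulting forms depend analytically on $t$. By analytic perturbation theory \cite{Ka}, the spectral subspace associated with $\lambda_2,\dots,\lambda_{n+1}$ is $n$-dimensional and depends analytically on $t$. It carries the same representation of the group as at $t=0$. This is the standard representation on $\R^n$, which is irreducible. Hence these $n$ eigenvalues coincide, and $\lambda_2(\Omega_t;\alpha)$ is analytic in $t$. By Theorem \ref{main} it has a maximum at $t=0$. Therefore
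\[
0\le\lambda_2(B;\alpha)-\lambda_2(\Omega_t;\alpha)\le C(n,\alpha)\,t^2 .
\]

The domain $\Omega_t$ is convex and centrally symmetric. By the Brunn--Minkowski inequality, $|\Omega_t\cap(B+y)|$ is largest at $y=0$. Since $Y$ is not constant,
\[
\mathcal A(\Omega_t)=\frac{|\Omega_t\triangle B|}{|B|}\ge c(n)|t|
\]
for small $|t|$. Thus \eqref{asym} fails for every exponent smaller than $2$.
\end{proof}

\end{document}
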